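\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\cS}{\mathbb{S}}
\newcommand{\OO}{\Omega}
\newcommand{\Ac}{A_{\C}}
\newcommand{\punto}{\boldsymbol{\cdot}}
\newcommand{\stx}{\mathscr{S}}
\newcommand{\sto}{\mathrm{u}}
\newcommand{\Sto}{\mathrm{U}}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\dist}{dist}
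\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Sharp theorems for power and spherical series]{Sharp convergence and expansion theorems\\ for series over real alternative $^{\ast}$-algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine where a series $\sum_n(x-y)^{\punto n}\punto a_n$ converges, for an arbitrary center and arbitrary coefficients in a finite-dimensional real alternative $^*$-algebra $A$. On each slice, the set of convergence is an explicit intersection of discs, up to boundary points and an exceptional set of logarithmic measure zero. The logarithmic gauge is optimal. A spherical series has at most one exceptional point on each slice. For centers in the quadratic cone, exceptional points are absent for both types of series if and only if the sphere of imaginary units of $A$ is compact. This condition turns out to be equivalent to the norm hypothesis of earlier work. We characterize slice regular functions by their expansions without that hypothesis, and we expand them also at centers outside the quadratic cone. Finally, we show that the best constant in the Cauchy estimates for spherical coefficients is $\sqrt2$.
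\end{abstract}

\maketitle

\section{Introduction}

Polynomials over a noncommutative algebra $A$ are multiplied by letting the variable commute with the coefficients. Denoting this product by a dot, one is led to the series
\begin{equation}\label{eq:P}
\mathrm{P}(x)=\sum_{n\in\N}(x-y)^{\punto n}\punto a_n\qquad(y,a_n\in A).
\end{equation}
Ghiloni and Perotti \cite{GP} asked where these series converge, and which functions they define, when $A$ is a real alternative $^*$-algebra. For the quaternions, Gentili and Stoppato \cite{GS} had shown that the sets of convergence are the balls of a non-euclidean metric $\sigma$, and that the sums are slice regular. Stoppato \cite{St} had then introduced spherical series, which converge on euclidean open sets.

The main theorems of \cite{GP} extend to $A$ the equivalence between slice regularity and local expandability in series of either type. They assume that $y$ lies in the quadratic cone $\Q_A$ and that
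\begin{equation}\tag{N}\label{eq:N}
\text{$A$ has a norm such that $\|x\|^2=xx^c$ for every $x\in\Q_A$.}
\end{equation}
Divergence outside a $\sigma$-ball is proved in \cite[Theorem~3.4]{GP} for coefficients in $\Q_A$. Hypothesis \eqref{eq:N} is retained in the expansions of \cite{GPR} and in \cite{GPS}, where Laurent series and circular domains of convergence are studied. It excludes the split quaternions, the dual quaternions and the split octonions. Recently Dou, Jin, Ren and Sabadini \cite{DJRS} determined the sets of convergence over the (non-alternative) sedenions, where they found two radii instead of one. They singled out the following problem in their introduction.

\medskip\noindent
\textsc{Question:} \emph{Where does \eqref{eq:P} converge, if the coefficients are arbitrary elements of a real alternative $^*$-algebra?}
\medskip

We answer this question for every center $y\in A$ and without \eqref{eq:N}. As in the classical Abel Theorem, nothing is asserted on the boundary circles.

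\emph{Throughout, $A$ is a real alternative algebra with unity, of finite dimension $d$, with an anti-involution $x\mapsto x^c$ such that
\[
\cS_A:=\{I\in A\mid I^c=-I,\ I^2=-1\}
\]
is not empty. The symbol $\|\cdot\|$ denotes an arbitrary norm on $A$.}

We use the setting of \cite{GP0}. Let $\Ac=A+iA$ be the complexification of $A$. For $I\in\cS_A$ define $\Phi_I:\Ac\to A$ by $\Phi_I(a+ib):=a+Ib$. For $z\in\C$ write $z_I:=\Phi_I(z)$. The \emph{quadratic cone} $\Q_A$ is the union of the \emph{slices} $\C_I:=\Phi_I(\C)$. Given an open set $D\subset\C$, invariant under conjugation, let $\OO_D:=\{z_I\mid z\in D,\ I\in\cS_A\}$. A \emph{stem function} is a map $F:D\to\Ac$ with $F(\bar z)=\overline{F(z)}$. It induces the \emph{slice function} $f=\I(F):\OO_D\to A$, given by $f(z_I):=\Phi_I(F(z))$, and $f$ is \emph{slice regular} if $F$ is holomorphic. The dot is the \emph{slice product} $\I(F)\punto\I(G):=\I(FG)$. Thus the $n$-th term of \eqref{eq:P} is induced by $(z-y)^na_n$.

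For $w\in\C$ let $\Delta_w(z):=(z-w)(z-\bar w)$ and $\Sto(w,r):=\{z\mid|\Delta_w(z)|<r^2\}$. For $y=w_J\in\Q_A$ put $\Delta_y:=\I(\Delta_w)$ and $\sto(z_I,y):=|\Delta_w(z)|^{1/2}$. The \emph{$\sigma$-balls} and the \emph{Cassini balls} centered at $y$ are
\[
\Sigma_A(y,r):=\Phi_J(B(w,r))\cup\OO_{B(w,r)\cap B(\bar w,r)},\qquad \Sto_A(y,r):=\OO_{\Sto(w,r)} .
\]
A \emph{spherical series} centered at $y$ has the form
\begin{equation}\label{eq:S}
\mathrm{S}(x)=\sum_{n\in\N}\stx_{y,n}(x)\punto s_n,\qquad \stx_{y,2j}:=\Delta_y^j,\quad\stx_{y,2j+1}:=\Delta_y^j\punto(x-y),
\end{equation}
with $s_n\in A$.

Now let $y\in A$ be arbitrary and let $L_y$ be the left multiplication by $y$ on $\Ac$. Denote by $\Lambda(y)$ its set of eigenvalues and by $m$ the degree of its minimal polynomial. For $\mu\in\Lambda(y)$, let $P_\mu$ be the spectral projection and let $N_\mu:=(L_y-\mu)P_\mu$. We attach to \eqref{eq:P} the radii $R_\mu(I)\in[0,+\infty]$ given by
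\[
\frac1{R_\mu(I)}:=\limsup_{n\to+\infty}\ \max_{0\le k<m}\big\|\Phi_I(N_\mu^kP_\mu a_n)\big\|^{1/n}.
\]
For $b\in A$ we also set $1/\rho(b):=\limsup_n\|ba_n\|^{1/n}$.

\begin{definition}
The \emph{exceptional set} $\E_I$ of \eqref{eq:P} on the slice $\C_I$ consists of those $z\in\C$ such that $\mathrm P$ converges at $z_I$, although $|z-\mu|>R_\mu(I)$ for some $\mu\in\Lambda(y)$. A point $x$ is \emph{exceptional} for \eqref{eq:S} if $\mathrm S$ converges at $x$, although $\sto(x,y)>R$, where $1/R:=\limsup_n\|s_n\|^{1/n}$.
\end{definition}

A \emph{gauge} is a continuous, increasing, concave function $h$ on $[0,+\infty)$ with $h(0)=0$, and $\mathcal H^h$ is the associated Hausdorff measure. The \emph{logarithmic measure} corresponds to $h(t)=1/\log(1/t)$ for small $t$. Its null sets have Hausdorff dimension zero. In Sect.~\ref{sec:abel} we prove our main result.

\begin{theorem}\label{thm:abel}
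Let $I\in\cS_A$. The following assertions hold.
\begin{itemize}
\item[(i)] For all $y,a_n\in A$, the series $\mathrm P(z_I)$ converges absolutely and locally uniformly for $z$ in
\[
G_I:=\textstyle\bigcap_{\mu\in\Lambda(y)}B(\mu,R_\mu(I)),
\]
and $\E_I$ has logarithmic measure zero.
\item[(ii)] If $y=w_J\in\Q_A\setminus\R$, then $G_I=B(w,\rho(I+J))\cap B(\bar w,\rho(I-J))$.
\item[(iii)] The series $\mathrm S$ converges absolutely on $\Sto_A(y,R)$ to a slice regular function. It has at most one exceptional point in $\C_I$.
\end{itemize}
Point {\rm(i)} is optimal. For every gauge $h$ with $\limsup_{t\to0}h(t)\log(1/t)=+\infty$, there is a power series over the dual quaternions, centered in the quadratic cone, with $\mathcal H^h(\E_I)>0$ for some $I$.
\end{theorem}

In Sect.~\ref{sec:compact} we show that \eqref{eq:N} is exactly the condition that rules out exceptional points.

\begin{theorem}\label{thm:compact}
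The following conditions are equivalent.
\begin{itemize}
\item[(a)] $A$ satisfies \eqref{eq:N}.
\item[(b)] $\cS_A$ is compact.
\item[(c)] $A$ has a scalar product whose norm satisfies $|z_Ia|=|z|\,|a|$ for all $z\in\C$, $I\in\cS_A$ and $a\in A$.
\item[(d)] No power series and no spherical series centered in $\Q_A$ has exceptional points.
\end{itemize}
\end{theorem}

Hence the answer to the Question in the setting of \cite{GP} is the following.

\begin{corollary}\label{cor:answer}
Assume \eqref{eq:N}. Let $y=w_J$ with $\im w>0$, let $a_n\in A$ be arbitrary, and let $R:=\rho(1)$. At $x=z_I$ with $\im z\ge0$, the series \eqref{eq:P} converges if
\[
|z-w|<R\quad\text{and}\quad|z-\bar w|<\rho(I-J),
\]
and it diverges if one of these inequalities is strictly reversed.
\end{corollary}

The radius $\rho(I-J)$ is the counterpart of the one introduced for sedenions in \cite{DJRS}. In Clifford algebras it can take arbitrarily many values as $I$ varies (Example~\ref{ex:clifford}).

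Following \cite{GP}, we call $f:\OO_D\to A$ \emph{power analytic} (resp.\ \emph{spherically analytic}) if each $y\in\OO_D$ is the center of a $\sigma$-ball (resp.\ Cassini ball) of positive radius, contained in $\OO_D$, on which $f$ is the sum of a power (resp.\ spherical) series centered at $y$. Sects.~\ref{sec:power} and~\ref{sec:spherical} contain the following form of the main theorems of \cite{GP}.

\begin{theorem}\label{thm:analytic}
For any $A$ and any $f:\OO_D\to A$, the following are equivalent.
\begin{itemize}
\item[(a)] $f$ is slice regular.
\item[(b)] $f$ is spherically analytic.
\item[(c)] $f$ is power analytic and, in each component of $D$ disjoint from $\R$, the set of points $z$ such that $I\mapsto f(z_I)$ has the form $a+Ib$ has an accumulation point.
\end{itemize}
Moreover, such an $f$ has a power expansion centered at every $y\in A$ with $\Lambda(y)\subset D$, valid on the set described in Theorem~\ref{thm:power}.
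\end{theorem}

The expansions at points of $\Q_A$ rest on classical arguments; the difficulty lies in the divergence statements above. We also find the best constant in the Cauchy estimates of \cite{St} and \cite[Theorem~5.4]{GP}.

\begin{theorem}\label{thm:cauchy}
Let $f$ be slice regular on $\OO_D$ and let $y=w_J$, with $\eta:=\im w\ge0$. Let $r>0$ be such that $\overline{\Sto(w,r)}\subset D$. Suppose that $\|z_Ja\|=|z|\,\|a\|$ for all $z\in\C$ and $a\in A$, and set $M:=\max_{z\in\partial\Sto(w,r)}\|f(z_J)\|$. Then the spherical coefficients of $f$ at $y$ satisfy
\[
\|s_n\|\le\kappa\,\frac M{r^n},\qquad \kappa:=\frac1{2\pi}\int_0^{2\pi}\Big(\frac12+\frac{r^2+\eta^2}{2\,|r^2e^{i\theta}-\eta^2|}\Big)^{1/2}d\theta\le\sqrt2 .
\]
For every $r$ and $\eta$, the constant $\kappa$ is the smallest one valid for all $f$ and $n$. It equals $\sqrt2$ when $r=\eta$.
\end{theorem}

The euclidean norms of the quaternions, of the octonions and of the Clifford algebras $\R_n$ satisfy the assumption on the norm. The constant obtained in \cite{GP} grows with $d$, and is about $2.85$ already for $A=\C$.

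\section{Preliminary results}\label{sec:prelim}

\subsection*{Left multiplications}
In an alternative algebra, $L_a^n=L_{a^n}$ and $L_aL_bL_a=L_{aba}$; the latter is a Moufang identity (see \cite[Ch.~III]{Sch}). In particular, $L_I$ is a complex structure on $A$ for each $I\in\cS_A$. We denote the resulting complex vector space by $A_I$. The map $\Phi_I:\Ac\to A_I$ is $\C$-linear.

Write $f_I(z):=f(z_I)$. If $f$ is slice regular, then $f_I:D\to A_I$ is holomorphic. If $f=\I(F)$ is any slice function and $J\in\cS_A$, then
\begin{equation}\label{eq:rep}
F(z)=\tfrac12(1-iL_J)f_J(z)+\tfrac12(1+iL_J)f_J(\bar z).
\end{equation}
Conversely, for any holomorphic map $f_J:D\to A_J$, formula \eqref{eq:rep} defines a holomorphic stem function with $\Phi_J\circ F=f_J$. Indeed, $1-iL_J:A_J\to\Ac$ is $\C$-linear and $1+iL_J$ is antilinear.

\subsection*{The terms of a power series}
At the point $z_I$, the $n$-th term of \eqref{eq:P} is
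\[
T_n(z):=\Phi_I\big((z-L_y)^na_n\big).
\]
This is a polynomial in $z$, of degree at most $n$, with values in $A_I$. The algebra $\mathcal B:=\C[L_y]$ has dimension $m$ and contains the $P_\mu$ and the $N_\mu$. We have
\begin{equation}\label{eq:binom}
(z-L_y)^nP_\mu=\sum_{k<m}\binom nk(z-\mu)^{n-k}(-N_\mu)^kP_\mu .
\end{equation}
For $z\ne\mu$ this holds also for negative $n$, the inverse being taken on the range of $P_\mu$.

Suppose that $y=w_J\notin\R$. Then $\Lambda(y)=\{w,\bar w\}$ and $N_w=N_{\bar w}=0$, while $P_w=\frac12(1-iL_J)$ and $P_{\bar w}=\frac12(1+iL_J)$. Define the real operators
\begin{equation}\label{eq:E}
U:=-L_IL_J,\qquad E_\pm:=\tfrac12(1\pm U)=-\tfrac12L_IL_{I\pm J}.
\end{equation}
On $A$ we have $\Phi_IP_w=E_+$ and $\Phi_IP_{\bar w}=E_-$. Therefore
\begin{equation}\label{eq:radii}
R_w(I)=\rho(I+J),\qquad R_{\bar w}(I)=\rho(I-J),
\end{equation}
and the smaller of these two numbers is $\rho(1)$, because $E_++E_-=1$. In $A_I$ we have
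\begin{equation}\label{eq:T}
T_n(z)=(z-w)^nE_+a_n+(z-\bar w)^nE_-a_n .
\end{equation}

\subsection*{Bounded groups}
The next lemma is a linear case of a topological version of Dietzmann's lemma, which goes back to U\v sakov (see \cite{Wang}). We include a direct proof.

\begin{lemma}\label{lem:group}
Let $V$ be a finite-dimensional complex vector space. Let $\mathcal S\subset GL(V)$ be a bounded set such that $s^4=1$ and $sts^{-1}\in\mathcal S$ for all $s,t\in\mathcal S$. Then the group $\Gamma$ generated by $\mathcal S$ is bounded.
\end{lemma}

\begin{proof}
Each $\gamma\in\Gamma$ is a product of elements of $\mathcal S$. Hence $\gamma\mathcal S\gamma^{-1}=\mathcal S$ and $|\det\gamma|=1$. We argue by induction on $\dim V$.

Suppose that $V$ is irreducible. By Burnside's theorem, $\End V$ has a basis made of products of elements of $\mathcal S$. The $\Gamma$-conjugates of each such product form a bounded set, so the maps $X\mapsto\gamma X\gamma^{-1}$ are uniformly bounded. Testing them on operators of rank one gives $\|\gamma\|\,\|\gamma^{-1}\|\le C$. Since $|\det\gamma|=1$ forces $\|\gamma^{-1}\|\ge1$, we get $\|\gamma\|\le C$.

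Otherwise write $\gamma=\left(\begin{smallmatrix}\gamma_1&\gamma_{12}\\0&\gamma_2\end{smallmatrix}\right)$. The diagonal blocks are bounded by induction. Thus the representation $\pi(\gamma)X:=\gamma_1X\gamma_2^{-1}$ is unitary for a suitable hermitian product. The map $c(\gamma):=\gamma_{12}\gamma_2^{-1}$ is bounded on $\mathcal S$ and satisfies
\[
c(\gamma\gamma')=c(\gamma)+\pi(\gamma)c(\gamma').
\]
Let $H$ be the space of $\pi$-fixed vectors. The component of $c$ in $H$ is a homomorphism $\Gamma\to H$. It vanishes, because the generators have finite order. For $s\in\mathcal S$, put $s':=\gamma^{-1}s\gamma\in\mathcal S$. From $s\gamma=\gamma s'$ we obtain
\[
(\pi(s)-1)c(\gamma)=\pi(\gamma)c(s')-c(s),
\]
which is bounded uniformly in $s$ and $\gamma$. Since $X\mapsto\sup_{s}\|\pi(s)X-X\|$ is a norm on $H^\perp$, the map $c$ is bounded. Hence so is $\Gamma$.
\end{proof}

\section{Abel Theorem with arbitrary coefficients}\label{sec:abel}

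\subsection{Sets of convergence}
The summands of $T_n$ belonging to different eigenvalues can cancel at a point. We show that the first $m-1$ derivatives detect them anyway.

Fix a $\C$-linear functional $\lambda$ on $\Ac$ and an operator norm on $\mathcal B$. Set
\begin{gather*}
p_n(z):=\lambda\big((z-L_y)^na_n\big),\\
M_n(z):=\max\big\{|\lambda(X(z-L_y)^na_n)|\ \big|\ X\in\mathcal B,\ \|X\|\le1\big\}.
\end{gather*}

\begin{lemma}\label{lem:scalar}
For each compact set $K\subset\C\setminus\Lambda(y)$ there is $C\ge1$ such that, for all $z\in K$ and $n\ge m$:
\begin{itemize}
\item[(a)] $M_n(z)\le C\max_{0\le j<m}|p_n^{(j)}(z)|$;
\item[(b)] $|p_n(\zeta)|\le e^{Cn|\zeta-z|}M_n(z)$ for every $\zeta\in\C$;
\item[(c)] $|z-\mu|^n\,|\lambda(N_\mu^kP_\mu a_n)|\le Cn^mM_n(z)$ for every $\mu\in\Lambda(y)$ and $k<m$.
\end{itemize}
\end{lemma}

\begin{proof}
The operators $(z-L_y)^{-j}$, $0\le j<m$, form a basis of $\mathcal B$ depending continuously on $z\in K$. Moreover,
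\[
p_n^{(j)}(z)=\frac{n!}{(n-j)!}\,\lambda\big((z-L_y)^{-j}(z-L_y)^na_n\big).
\]
This gives (a). For (b), take $X=(1+(\zeta-z)(z-L_y)^{-1})^n$. For (c), take $X=(z-\mu)^n(z-L_y)^{-n}N_\mu^kP_\mu$, whose norm is at most $Cn^m$ by \eqref{eq:binom}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:abel}, points {\rm(i)--(iii)}]
The convergence on $G_I$ follows from \eqref{eq:binom} and the root test. Point (ii) is \eqref{eq:radii}.

Let us estimate $\E_I$. Fix $\mu$ with $R_\mu(I)<+\infty$. There are $k<m$ and a complex coordinate $\ell$ on $A_I$ such that $\lambda:=\ell\circ\Phi_I$ satisfies
\[
\limsup_n|\lambda(N_\mu^kP_\mu a_n)|^{1/n}=1/R_\mu(I).
\]
The sequence $p_n(z)=\ell(T_n(z))$ is bounded at each point of convergence. By countable subadditivity, it is enough to show that
\[
E:=\{z\in K\mid|p_n(z)|\le M\text{ for all }n\}
\]
has logarithmic measure zero, where $M>0$ and $K$ is a compact subset of $\{|z-\mu|>R_\mu(I)\}\setminus\Lambda(y)$. We may assume $E\ne\emptyset$. By Lemma~\ref{lem:scalar}(c), there are $\delta>0$ and an infinite set $\mathcal N\subset\N$ such that $M_n\ge e^{2\delta n}$ on $K$ for $n\in\mathcal N$. In what follows, $n$ is a large element of $\mathcal N$.

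\emph{Step 1: $E$ is close to the zeros of $p_n$.} Let $z\in E$. By Lemma~\ref{lem:scalar}(a), some $j<m$ satisfies
\[
|p_n^{(j)}(z)|>Me^{\delta n}\ge e^{\delta n}|p_n(z)|.
\]
In particular $j\ge1$ and $p_n$ is not constant. Let $\tau$ be the distance from $z$ to the nearest zero of $p_n$. Factoring $p_n$, we see that $\tau^j|p_n^{(j)}(z)|\le n^j|p_n(z)|$. Hence
\[
\tau\le\tau_n:=ne^{-\delta n/m}.
\]
So $E$ is covered by the closed discs of radius $\tau_n$ centered at the zeros of $p_n$.

\emph{Step 2: few zeros are close to $E$.} Let $\varepsilon\in(0,1)$. Since $n\tau_n\to0$, Step~1 allows us to cover $E$ by discs $B(z_1,t),\dots,B(z_q,t)$ with $z_\nu\in E$ and $qt<\varepsilon$. Fix these discs. For a given $\nu$, let $S(r)$ be the maximum of $|p_n|$ on $\overline{B(z_\nu,r)}$. Lemma~\ref{lem:scalar}(a), (b) and the Cauchy inequalities give
\[
S(10t)\le e^{10Cnt}M_n(z_\nu)\le e^{10Cnt}\,C\,m!\,t^{-m}S(t).
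\]
Choose $z^*\in\overline{B(z_\nu,t)}$ with $|p_n(z^*)|=S(t)$, and apply Jensen's formula on $B(z^*,9t)$. The number of zeros of $p_n$ in $B(z^*,3t)\supset B(z_\nu,2t)$ is at most
\[
\frac{\log\big(S(10t)/S(t)\big)}{\log3}\le10Cnt+O(1)\qquad(n\to+\infty).
\]
As soon as $\tau_n<t$, each zero within distance $\tau_n$ of $E$ lies in some $B(z_\nu,2t)$. Thus $E$ is covered by $10C\varepsilon n+O(1)$ discs of radius $\tau_n$. Since $\log(1/(2\tau_n))\sim\delta n/m$, the logarithmic measure of $E$ is at most $10Cm\varepsilon/\delta$. Letting $\varepsilon\to0$ proves (i).

Let us prove (iii). The terms of $\mathrm S$ are induced by $\Delta_w(z)^js_{2j}$ and by $\Delta_w(z)^j(z-y)s_{2j+1}$. The series of these stem functions converges absolutely and locally uniformly on $\Sto(w,R)$, which gives the first assertion.

Suppose $R<+\infty$. Choose a subsequence of indices $n$, all of the same parity, along which $\|s_n\|^{1/n}\to1/R$ and $s_n/\|s_n\|\to a\ne0$. Let $x=z_I$ be exceptional and let $u:=\sto(x,y)>R$. Then $u^n\|s_n\|\to+\infty$ along the subsequence. The terms of $\mathrm S(x)$, computed in $A_I$, are $\Delta_w(z)^js_{2j}$ and $\Delta_w(z)^j\big((x-y)s_{2j+1}\big)$, and they are bounded. So the parity is odd, and $u^n\|(x-y)s_n\|$ is bounded along the subsequence. Dividing by $u^n\|s_n\|$, we obtain
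\begin{equation}\label{eq:xa}
xa=ya\quad\text{for every exceptional point }x.
\end{equation}
If $x,x'\in\C_I$ are exceptional, then $(x-x')a=0$, and hence $x=x'$.
\end{proof}

\begin{corollary}
Let $1/R_\mu:=\limsup_n\|P_\mu a_n\|^{1/n}$ and $G:=\bigcap_\mu B(\mu,R_\mu)$. Then $\OO_G$ is the largest set of the form $\OO_D$, with $D$ open, on which \eqref{eq:P} converges. The sum is slice regular on $\OO_G$.
\end{corollary}

\begin{proof}
We have $R_{\bar\mu}=R_\mu$, so $G$ is invariant under conjugation. By \eqref{eq:binom}, the series of stem functions converges locally uniformly on $G$. The maps $\Phi_I$ and $\Phi_{-I}$ have no common kernel, so $R_\mu=\min\{R_\mu(I),R_\mu(-I)\}$ and $G=G_I\cap G_{-I}$. Finally, an open set on which $\mathrm P(z_{\pm I})$ converges lies in $G_{\pm I}$, because $\E_{\pm I}$ has empty interior.
\end{proof}

\begin{example}\label{ex:clifford}
In the Clifford algebra $\R_3$, take $y=J=e_1$, $I=e_1e_{123}$ and $a_n=1+e_{123}$. Then $\rho(1)=1$ and $(I-J)a_n=0$. The series converges on the whole disc $\Phi_I(B(i,1))$, which is disjoint from $\Sigma_A(y,1)$. So \cite[Theorem~3.4(i)]{GP} does not extend to arbitrary coefficients.

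In $\R_{4q+1}$ take $y=J=e_{4q+1}$. The $2^q$ elements
\[
\textstyle\prod_{j=1}^q\frac12(1\pm e_{4j-3}e_{4j-2}e_{4j-1}e_{4j})
\]
are self-conjugate, mutually annihilating idempotents $u_k$ that commute with $J$. Hence $I_k:=J(1-2u_k)\in\cS_A$. For any $r_k>0$, the coefficients $a_n:=\sum_kr_k^{-n}u_k$ give $\rho(I_k-J)=r_k$. Thus $2^q$ radii can be prescribed freely.
\end{example}

\subsection{Size of the exceptional set}
We use the notation \eqref{eq:E} and put $\ell_n:=2^{-n}/n$.

\begin{lemma}\label{lem:exc}
Let $I,J\in\cS_A$, and suppose that some $b\in A$ satisfies $v:=E_-b\ne0$ and $E_-v=0$. Let $\mathcal N$ be an infinite set of positive integers. Take $y=J$ and
\[
a_n:=3^{-n}\big(b-(2^n-1)v\big)\ \text{ for }n\in\mathcal N,\qquad a_n:=0\ \text{ otherwise}.
\]
If $\theta\in[0,\frac12]$ and $\dist(\theta,\frac{2\pi}n\mathbb Z)\le\ell_n$ for all $n\in\mathcal N$, then
\[
z(\theta):=i+\frac{2i}{2e^{i\theta}-1}\in\E_I .
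\]
In particular, $z(0)\in\E_I$.
\end{lemma}

\begin{proof}
For $n\in\mathcal N$ we have $E_-a_n=3^{-n}v$ and $E_+a_n=3^{-n}(b-2^nv)$. So $R_{-i}(I)=3$. The point $z=z(\theta)$ satisfies $z+i=2e^{i\theta}(z-i)$ and $|z-i|\le2$. Also $|z+i|=4(5-4\cos\theta)^{-1/2}>3$. By \eqref{eq:T},
\[
T_n(z)=3^{-n}(z-i)^n\big(b+2^n(e^{in\theta}-1)v\big)\qquad(n\in\mathcal N).
\]
Since $|e^{in\theta}-1|\le2^{-n}$, these terms are $O((2/3)^n)$.
\end{proof}

\begin{proof}[Proof of the optimality statement in Theorem~\ref{thm:abel}]
The dual quaternions are $A=\mathbb H\oplus\epsilon\mathbb H$, where $\epsilon$ is central, $\epsilon^2=0$ and $\epsilon^c=\epsilon$. Let $e_1,e_2\in\mathbb H$ be anticommuting imaginary units. Take $J=e_1$ and $I=e_1+\epsilon e_2$. Then $E_-=\frac12L_{\epsilon e_2e_1}$ is nonzero and has square zero, so Lemma~\ref{lem:exc} applies with $b=1$.

The map $\theta\mapsto z(\theta)$ is bi-Lipschitz on $[0,\frac12]$, and $h(t)/t$ is nonincreasing. It therefore suffices to choose $\mathcal N$ so that the admissible $\theta$ form a set of positive $\mathcal H^h$-measure. The hypothesis on $h$ gives $\limsup_nnh(\ell_n)=+\infty$.

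We build a Cantor set whose intervals of level $j$ have length $t_j$ and mass $m_j\le h(t_j)$. Level $0$ is $[0,\frac12]$, with mass $h(\frac12)$. Given level $j-1$, choose a large $n=n_j$ such that:
\begin{itemize}
\item $t_j:=\ell_n<t_{j-1}$;
\item every interval of length $t_{j-1}$ contains at least $q:=\lceil nt_{j-1}/7\rceil$ of the intervals $[2\pi p/n,2\pi p/n+\ell_n]$, $p\in\mathbb Z$;
\item $7m_{j-1}/(nt_{j-1})\le h(\ell_n)$.
\end{itemize}
Keep $q$ such intervals inside each interval of level $j-1$, and divide its mass equally among them. Then $m_j\le7m_{j-1}/(n_jt_{j-1})\le h(t_j)$.

In the limit we obtain a nonzero measure, carried by the admissible $\theta$ for $\mathcal N=\{n_j\}_j$. An interval of length $t\in(t_j,t_{j-1}]$ meets at most $tn_j/2\pi+2$ intervals of level $j$. Its mass is thus at most
\[
2t\,\frac{h(t_{j-1})}{t_{j-1}}+2h(t_j)\le4h(t).
\]
Summing over any covering by short intervals, we see that the Cantor set has positive $\mathcal H^h$-measure.
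\end{proof}

\section{Algebras without exceptional points}\label{sec:compact}

\begin{proof}[Proof of Theorem~\ref{thm:compact}]
To get (a) from (c), normalize the scalar product so that $|1|=1$. Condition (a) implies (b), since $\cS_A$ is closed.

\smallskip
(b)$\Rightarrow$(c). For $I,K\in\cS_A$ we have $L_IL_KL_I^{-1}=L_{-IKI}$ and $-IKI\in\cS_A$. By Lemma~\ref{lem:group}, applied on $\Ac$, the operators $L_I$ generate a bounded group. Averaging over its closure, we find a scalar product on $A$ for which every $L_I$ is orthogonal. Since $L_I^{-1}=-L_I$, every $L_I$ is also skew-symmetric, and (c) follows.

\smallskip
(c)$\Rightarrow$(d). Each $L_I$ is orthogonal and skew-symmetric. If $xa=ya$ with $x,y\in\Q_A$ and $a\ne0$, we compare norms and scalar products with $a$. We get $xx^c=yy^c$ and $x+x^c=y+y^c$, that is, $\sto(x,y)=0$. By \eqref{eq:xa}, spherical series have no exceptional points.

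Consider now a power series centered at $y=w_J$, and suppose that $T_n(z)$ is bounded. If $w$ or $z$ is real, then $|T_n(z)|=|z-w|^n|a_n|$. In this case $|z-w|=|z-\bar w|\le\rho(1)$, so $z\notin\E_I$. Otherwise, changing the signs of $I$ and $J$ if necessary, we may assume that $\im z>0$ and $\im w>0$. Then $|z-w|<|z-\bar w|$.

Let $W:=\ker E_-=\{a\mid Ia=Ja\}$. For $a\in W$ we have $I(Ja)=I(Ia)=-a=J(Ja)$. Hence $W$ is invariant under $L_I$ and $L_J$, and so is $W^\perp$. There is $c>0$ such that $|E_-a|\ge c|a|$ on $W^\perp$, while $|E_+a|\le|a|$ everywhere.

Split $a_n=a_n'+a_n''\in W\oplus W^\perp$. By \eqref{eq:T}, the component of $T_n(z)$ in $W$ is $(z-w)^na_n'$. For large $n$, the component in $W^\perp$ has norm at least
\[
\big(c|z-\bar w|^n-|z-w|^n\big)|a_n''|\ge\tfrac c2|z-\bar w|^n|a_n''| .
\]
Therefore $|z-\bar w|^n|a_n''|$ and $|z-w|^n|a_n|$ are bounded. This gives $|z-\bar w|\le\rho(I-J)$ and $|z-w|\le\rho(1)\le\rho(I+J)$. Thus $z\notin\E_I$.

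\smallskip
(d)$\Rightarrow$(b). We proceed in three steps.

\emph{Step 1: for all $I,J\in\cS_A$, the operator $U=-L_IL_J$ has no real eigenvalue other than $\pm1$, and $\ker(U-1)^2=\ker(U-1)$.} The second claim follows from Lemma~\ref{lem:exc}. For the first, suppose that $Ua=\beta a$ with $a\ne0$ and $\beta\in\R\setminus\{\pm1\}$. Then $Ja=\beta Ia$. Take $y=J$, $x=\beta I$ and $0<R<\sto(x,y)=|1-\beta^2|^{1/2}$. With $s_{2j}=0$ and $s_{2j+1}=R^{-2j}a$, all terms of $\mathrm S(x)$ vanish. So $x$ is exceptional, contrary to (d).

\emph{Step 2: a definite quadratic form.} The space $\mathcal K:=\{L_a\mid a^c=-a\}\subset\End(A)$ is closed under $(X,Y)\mapsto XYX$. Its elements of square $-1$ are exactly the $L_I$ with $I\in\cS_A$. Fix $J\in\cS_A$. If $Z:=YL_J\in\mathcal K$, then for $n\ge1$ the operator $Y^nL_J=\pm ZL_JZ\cdots L_JZ$ is a palindromic word of odd length in elements of $\mathcal K$. Hence
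\begin{equation}\label{eq:poly}
YL_J\in\mathcal K\ \Longrightarrow\ q(Y)L_J\in\mathcal K\ \text{ for every real polynomial }q.
\end{equation}
Define the vector space
\[
\mathfrak p:=\{X\in\End(A)\mid XL_J\in\mathcal K,\ XL_J=-L_JX\}.
\]
For $X\in\mathfrak p$, the operator $e^XL_J$ lies in $\mathcal K$ and has square $-1$. So $e^X=-L_IL_J$ for some $I\in\cS_A$.

Let $X\in\mathfrak p$. Let $X'$ act as the scalar $i\im\nu$ on the generalized eigenspace of each eigenvalue $\nu$ of $X$. Then $X'$ is a real polynomial in $X$. It anticommutes with $L_J$, because $L_J$ exchanges the generalized eigenspaces of $\nu$ and $-\nu$. By \eqref{eq:poly}, $Y:=X-X'\in\mathfrak p$. The eigenvalues of $Y$ are real, so those of $e^Y$ are positive. Step~1 gives $e^Y=1$, and hence $Y=0$. Thus every $X\in\mathfrak p$ is diagonalizable with purely imaginary eigenvalues. It follows that $-\tr X^2$ is positive definite on $\mathfrak p$.

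\emph{Step 3: conclusion.} Let $O_J:=\{I\in\cS_A\mid\det(L_I+L_J)\ne0\}$, and take $I\in O_J$. By \eqref{eq:E} and Step~1, $U$ has no eigenvalue in $(-\infty,0]$. Its principal logarithm $X$ is a real polynomial in $U$. Since $UL_J=L_I\in\mathcal K$ and $L_JUL_J^{-1}=U^{-1}$, we have $X\in\mathfrak p$. By Step~2 the eigenvalues of $X$ lie in $i(-\pi,\pi)$, so $-\tr X^2\le d\pi^2$. Hence $X$ stays in a bounded subset of $\mathfrak p$, and $I=e^XJ$ stays in a bounded subset of $A$.

The sets $O_J$ are therefore bounded. They are Zariski open in $\cS_A$, and they cover it because $J\in O_J$. By Hilbert's basis theorem, finitely many of them cover $\cS_A$. So $\cS_A$ is compact.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:answer}]
We have $|z-w|\le|z-\bar w|$ and $R=\min\{\rho(I+J),\rho(I-J)\}$. The two inequalities imply $z\in G_I$. If one of them is strictly reversed, then $|z-w|>\rho(I+J)$ or $|z-\bar w|>\rho(I-J)$. Since $\E_I=\emptyset$, the series diverges.
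\end{proof}

\begin{remark}
Condition (d) cannot include all centers $y\in A$. Let $A$ be the algebra of real $2\times2$ matrices with transposition, so that $\cS_A=\{\pm J\}$, and let $y=\mathrm{diag}(1,-1)$. Identify each column with $\C$ so that $J$ acts as $i$. For $n\equiv1\pmod4$, let both columns of $a_n$ be $1-i$, and let $a_n=0$ otherwise. Then $R_{\pm1}(J)=1$, and the columns of the nonzero $T_n$ are $(z-1)^n-i(z+1)^n$. They all vanish at $z=i$, although $|i\pm1|>1$.
\end{remark}

\section{Power expansion at an arbitrary center}\label{sec:power}

The coefficients are given by the Riesz--Dunford calculus of $L_y$.

\begin{theorem}\label{thm:power}
Let $f=\I(F)$ be slice regular on $\OO_D$, and let $y\in A$ with $\Lambda(y)\subset D$. Put $\delta_\mu:=\dist(\mu,\C\setminus D)$, choose $0<r_\mu<\delta_\mu$, and define
\[
a_n:=\sum_{\mu\in\Lambda(y)}\frac1{2\pi i}\int_{\partial B(\mu,r_\mu)}(\zeta-L_y)^{-n-1}P_\mu F(\zeta)\,d\zeta .
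\]
Then $a_n\in A$, and $f(x)=\sum_n(x-y)^{\punto n}\punto a_n$ at each $x=z_I$ such that
\[
|z-\mu|<\delta_\mu\quad\text{for all $\mu$ with }\Phi_IP_\mu\ne0 .
\]
For $y=w_J\in\OO_D$, these points include $\Sigma_A(y,\delta_w)$.
\end{theorem}

\begin{proof}
By \eqref{eq:binom}, the $\mu$-th integrand is holomorphic on $B(\mu,\delta_\mu)\setminus\{\mu\}$. So the $\mu$-th summand, which is $P_\mu a_n$, does not depend on $r_\mu$. Conjugation exchanges the summands of $\mu$ and $\bar\mu$, whence $a_n\in A$.

If $|z-\mu|<r_\mu$, then \eqref{eq:binom} shows that
\[
\sum_n(z-L_y)^n(\zeta-L_y)^{-n-1}P_\mu=(\zeta-z)^{-1}P_\mu ,
\]
uniformly for $\zeta\in\partial B(\mu,r_\mu)$. By Cauchy's formula, $\sum_n(z-L_y)^nP_\mu a_n=P_\mu F(z)$ on $B(\mu,\delta_\mu)$. Now apply $\Phi_I$ and sum over $\mu$. The eigenvalues with $\Phi_IP_\mu=0$ contribute to neither side. The last assertion holds because $\Phi_JP_{\bar w}=0$ when $y=w_J\notin\R$.
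\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:analytic}, {\rm(a)}$\Leftrightarrow${\rm(c)}]
Theorem~\ref{thm:power} gives (a)$\Rightarrow$(c). Assume (c). The expansion at $w_I$ reads $f_I(z)=\sum_n(z-w)^na_n$ in $A_I$, for $z$ near $w$. So every $f_I:D\to A_I$ is holomorphic.

Fix $J$. By \eqref{eq:rep}, there is a slice regular $g$ with $g_J=f_J$. If $z\in D$ is real, or if $I\mapsto f(z_I)$ has the form $a+Ib$, then the values of $f$ at $z_J$ and $z_{-J}$ determine all the $f(z_I)$, and so $f_I(z)=g_I(z)$ for every $I$. Such points $z$ have an accumulation point in each component of $D$. The identity principle gives $f_I=g_I$ for all $I$.
\end{proof}

\begin{remark}
The second condition in (c) cannot be omitted if $\cS_A\ne\{\pm J\}$, as a familiar example shows. On $\OO_{\C\setminus\R}$, let $f=1$ on $\C_J$ and $f=0$ elsewhere. Then $f$ is power analytic, but by \eqref{eq:rep} it is not a slice function.
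\end{remark}

\section{Spherical expansion and sharp Cauchy estimates}\label{sec:spherical}

Let $y=w_J$ with $w=\xi+i\eta$ and $\eta\ge0$. We write
\[
z=\xi+\zeta,\qquad t=\Delta_w(z)=\zeta^2+\eta^2 ,
\]
and we expand in powers of $t$, as in the classical theory of Jacobi series on lemniscates \cite{Walsh}.

\begin{proposition}\label{prop:sph}
If $f=\I(F)$ is slice regular on $\Sto_A(y,r)$, then $f$ is the sum of a unique spherical series centered at $y$ on that ball.
\end{proposition}

\begin{proof}
The set $\Sto(w,r)$ is invariant under $\zeta\mapsto-\zeta$. Separating even and odd parts, we can write uniquely
\[
F(\xi+\zeta)=H_0(t)+\zeta H_1(t),
\]
where $H_0,H_1$ are holomorphic stem functions on $\{|t|<r^2\}$. Their Taylor coefficients $b_j$ and $c_j$ belong to $A$. Set
\begin{equation}\label{eq:sn}
s_{2j}:=b_j+\eta Jc_j,\qquad s_{2j+1}:=c_j .
\end{equation}
Then $\limsup_n\|s_n\|^{1/n}\le1/r$ and $s_{2j}+(z-y)s_{2j+1}=b_j+\zeta c_j$. This gives the expansion.

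Conversely, any spherical series converging on $\Sto_A(y,r)$ has $R\ge r$, by Theorem~\ref{thm:abel}(iii). If its sum is $f$, the uniqueness of $H_0$ and $H_1$ forces \eqref{eq:sn}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:analytic}, {\rm(a)}$\Leftrightarrow${\rm(b)}]
Proposition~\ref{prop:sph} gives (a)$\Rightarrow$(b). If $f$ is the sum of a spherical series on $\Sto_A(y,r)$, then $R\ge r$, and $f$ is slice regular on that ball by Theorem~\ref{thm:abel}(iii). By \eqref{eq:rep}, the local stem functions agree on overlaps. They define a holomorphic stem function on $D$ that induces $f$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cauchy}]
We work in the complex normed space $A_J$. Let $h_\nu:=\Phi_J\circ H_\nu$; these functions are holomorphic near $\{|t|\le r^2\}$. By \eqref{eq:sn}, $s_{2j}$ and $s_{2j+1}$ are the $j$-th Taylor coefficients of $h_0+i\eta h_1$ and of $h_1$. Put $\omega(\zeta):=(\zeta+i\eta)/(2\zeta)$. Since $f_J(\xi\pm\zeta)=h_0(t)\pm\zeta h_1(t)$, we obtain
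\begin{align}
s_{2j}&=\frac1{2\pi}\int_0^{2\pi}t^{-j}\big(\omega(\zeta)f_J(\xi+\zeta)+\omega(-\zeta)f_J(\xi-\zeta)\big)\,d\theta,\label{eq:even}\\
s_{2j+1}&=\frac1{2\pi}\int_0^{2\pi}t^{-j}\,\frac{f_J(\xi+\zeta)-f_J(\xi-\zeta)}{2\zeta}\,d\theta,\notag
\end{align}
where $t=r^2e^{i\theta}$ and $\zeta$ is either square root of $t-\eta^2$.

We have $|\zeta+i\eta|\,|\zeta-i\eta|=r^2$. The parallelogram law then gives
\[
\big(|\omega(\zeta)|+|\omega(-\zeta)|\big)^2=\frac{2|\zeta|^2+2\eta^2+2r^2}{4|\zeta|^2}=\frac12+\frac{r^2+\eta^2}{2|t-\eta^2|}.
\]
So $\kappa$ is the mean value of $|\omega(\zeta)|+|\omega(-\zeta)|$. Moreover,
\[
\frac r{|\zeta|}=2|\omega(\zeta)\omega(-\zeta)|^{1/2}\le|\omega(\zeta)|+|\omega(-\zeta)|.
\]
Hence $\|s_n\|\le\kappa Mr^{-n}$ for both parities of $n$.

Next,
\[
|t-\eta^2|^2=(r^2-\eta^2)^2+4r^2\eta^2\sin^2\tfrac\theta2\ge(r^2+\eta^2)^2\sin^2\tfrac\theta2,
\]
with equality for all $\theta$ when $r=\eta$. Therefore
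\[
\kappa\le\frac1\pi\int_0^\pi\Big(\frac{1+\sin\varphi}{2\sin\varphi}\Big)^{1/2}d\varphi
=\frac1{2\pi}\int_0^\pi\Big(\sqrt{\tan\tfrac\varphi2}+\sqrt{\cot\tfrac\varphi2}\Big)d\varphi=\sqrt2,
\]
again with equality when $r=\eta$.

It remains to show that $\kappa$ is optimal. Let $\Gamma:=\partial\Sto(w,r)$ and $\varepsilon>0$. For a continuous $\psi:\Gamma\to\C$, set
\[
\mathcal L(\psi):=\frac1{2\pi}\int_0^{2\pi}\big(\omega(\zeta)\psi(\xi+\zeta)+\omega(-\zeta)\psi(\xi-\zeta)\big)\,d\theta .
\]
Choose $\psi$ with $|\psi|\le1$ and $\psi(\xi+\zeta)=\overline{\omega(\zeta)}/|\omega(\zeta)|$ outside a neighborhood of $\zeta=0$. If this neighborhood is small, then $|\mathcal L(\psi)|>\kappa-\varepsilon$.

The Hartogs--Rosenthal theorem \cite[Ch.~II]{Gam} states that every continuous function on a planar compact set of area zero is a uniform limit of rational functions with poles off that set. Each component of the complement of $\Gamma$ in the Riemann sphere contains $w$, $\bar w$ or $\infty$. By Runge's theorem, the poles can be moved to these three points. So there are $j\in\N$ and a complex polynomial $q$ with $|\psi-q/\Delta_w^j|<\varepsilon$ on $\Gamma$.

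Let $a\in A$ have norm $1$, and let $f$ be the slice regular polynomial with $f_J(z)=q(z)a$ in $A_J$. Then $M\le(1+\varepsilon)r^{2j}$, while \eqref{eq:even} gives
\[
\|s_{2j}\|=|\mathcal L(q/\Delta_w^j)|\ge\kappa-\varepsilon-\kappa\varepsilon .
\]
Since $\varepsilon$ is arbitrary, the proof is complete.
\end{proof}

\begin{remark}
For an arbitrary norm, apply the theorem to the norm $\max_\theta\|e^{J\theta}a\|$. The estimate then holds with the constant $\sqrt2\,\max_\theta\|L_{e^{J\theta}}\|$.
\end{remark}

\end{document}
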